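\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bet}{\boldsymbol \eta}
\newcommand{\bphi}{\boldsymbol \phi}
\newcommand{\bomega}{\boldsymbol \omega}
\newcommand{\e}{\varepsilon}
\newcommand{\bp}{\bar\partial}
\newcommand{\Xr}{X_{\rm reg}}
\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\FS}{FS}
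\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Quantization on Fano varieties]{Quantization of coupled K\"ahler-Einstein metrics\\ on Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every coupled K\"ahler-Einstein metric on a Fano variety with klt singularities is a limit of relatively balanced metrics, weakly on the variety and smoothly on its regular part. Nothing is assumed about the automorphism group, the higher order Futaki invariants or the rationality of the classes, and the components may be quantized at unrelated levels. For rational classes the same holds for coupled K\"ahler-Ricci solitons. With one component, this settles the singular case left open by Berman and Witt Nystr\"om. On manifolds we obtain a complete asymptotic expansion and the optimal rate of convergence. The main new tools are a priori estimates for the balanced equation, which turn weak convergence into smooth convergence.
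\end{abstract}
\maketitle
\tableofcontents

%=====================================================
\section{Introduction}
Let $X$ be a \emph{Fano variety} of dimension $n$, that is, a normal projective variety with klt singularities and $-K_X$ ample. A \emph{decomposition} of $c_1(X)$ is an $N$-tuple of ample real classes $\alpha_i$ with $\sum_i\alpha_i=c_1(X)$. Positive currents $\omega_i=\omega_{\phi_i}\in\alpha_i$ with bounded potentials $\bphi=(\phi_i)$ determine a probability measure $\mu(\bphi)$ whose Ricci curvature is $\sum_j\omega_j$. Following Hultgren-Witt Nystr\"om \cite{HN19}, we call $\bomega=(\omega_i)$ \emph{coupled K\"ahler-Einstein} (CKE) if each $\omega_i$ is a K\"ahler form on $\Xr$ and $\omega_i^n/\alpha_i^n=\mu(\bphi)$. Thus, on $\Xr$,
\[
\Ric(\omega_1)=\dots=\Ric(\omega_N)=\sum_j\omega_j .
\]

Takahashi \cite{Tak19} quantized this system in the sense of Donaldson \cite{Don01,Don09}, for smooth $X$ and rational $\alpha_i$. His main theorem \cite[Theorem 1.1]{Tak19} states that if a CKE metric exists and the higher order coupled Futaki invariants vanish, then balanced metrics exist at all large divisible levels and converge weakly modulo automorphisms. He obtained smooth convergence when $\Aut(X)$ is discrete \cite[Theorem 1.3]{Tak19}. In this paper we prove a quantization theorem, with smooth convergence, whose only hypothesis is the existence of the CKE metric.

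Two definitions are needed. A \emph{quantizing sequence} for $(\alpha_i)$ consists of line bundles $E_{i,p}$ and positive real numbers $k_{i,p}$, $p=1,2,\dots$, such that
\[
\sum_i\frac{c_1(E_{i,p})}{k_{i,p}}=c_1(X),\qquad k_{i,p}\to\infty,\qquad \frac{c_1(E_{i,p})}{k_{i,p}}\to\alpha_i .
\]
Every decomposition has one: for $k$ divisible by the Cartier index of $K_X$, take lattice points $E_i$ nearest to $k\alpha_i$ for $i<N$, and $E_N=-kK_X-\sum_{i<N}E_i$. Irrational decompositions occur naturally, for instance in Hultgren's example \cite{Hul19} of a CKE manifold with no K\"ahler-Einstein metric.

Next, let $\xi$ be a vector field generating a compact torus in $\Aut_0(X)$. Let $H$ be an invariant Hermitian form on $H^0(X,E)$, and $(s_a)$ an orthonormal basis of weight vectors, with weights $\lambda_a$. As in \cite{BN14}, put
\begin{equation}\label{FS}
\FS^\xi(H):=\frac1k\log\sum_aw_a|s_a|^2,\qquad
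w_a:=\frac{e^{\langle\lambda_a,\xi\rangle/k}}{\sum_be^{\langle\lambda_b,\xi\rangle/k}} .
\end{equation}
A tuple $\bH=(H_i)$ of such forms on the spaces $H^0(X,E_i)$ is \emph{balanced relative to $\xi$} if
\begin{equation}\label{bal}
H_i(s,s)=\int_X|s|^2e^{-k_i\phi_i}\mu(\bphi),\qquad \phi_i:=\FS^\xi(H_i),\qquad i=1,\dots,N.
\end{equation}
For $\xi=0$ we simply say \emph{balanced}; this is the notion used in \cite{Tak19}.

\subsection{Main results}
\begin{thm}\label{main}
Let $X$ be a Fano variety and $(\alpha_i)$ a decomposition of $c_1(X)$ which admits a CKE metric $\bomega_\infty$. For every quantizing sequence there are vector fields $\xi_p\to0$ in the center of $\Lie\Aut_0(X)$ such that the following hold for all large $p$.
\begin{enumerate}
\item There is a tuple $\bH_p$ which is balanced relative to $\xi_p$. It is unique modulo automorphisms and scaling of its components.
\item After applying automorphisms, $\omega_{\FS^{\xi_p}(H_{i,p})}\to\omega_{i,\infty}$ weakly on $X$ and in $C^\infty_{\rm loc}(\Xr)$.
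\item A balanced tuple exists at level $p$ if and only if $\xi_p=0$, if and only if the quantized Futaki invariant $\Fut_p$ of \eqref{Fut} vanishes.
\end{enumerate}
\end{thm}

Under the hypotheses of \cite[Theorem 1.1]{Tak19} we have $\xi_p=0$, so the weak convergence in that theorem is in fact smooth. In general $\xi_p$ cannot be dispensed with, even for smooth $X$ and $N=1$; see \cite{OSY12} and \cite[Example 5.6]{ST19}.

The proof also covers coupled K\"ahler-Ricci solitons, defined in \eqref{sol} below.

\begin{thm}\label{soliton}
Let $X$ be a Fano variety and $(\alpha_i)$ a rational decomposition which admits a coupled K\"ahler-Ricci soliton $\bomega_\infty$ with vector field $\xi$. For every quantizing sequence there are vector fields $\xi_p\to\xi$ for which (1) and (2) of Theorem \ref{main} hold.
\end{thm}

In the setting of \cite{Tak19} we can describe the convergence to all orders.

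\begin{thm}\label{expansion}
In Theorem \ref{main}, suppose that $X$ is smooth and $\alpha_i=c_1(L_i)$ for $\mathbb Q$-line bundles $L_i$. Take $E_i=kL_i$ and $k_i=k$, with $k$ divisible. Modulo automorphisms and constants, the potentials $\bphi_k$ of the relatively balanced metrics have an asymptotic expansion
\[
\bphi_k\sim\bphi_\infty+k^{-1}\bet_1+k^{-2}\bet_2+\cdots
\]
in every $C^m(X)$. The resulting rate $\bomega_{\bphi_k}-\bomega_\infty=O(k^{-1})$ is optimal, already for $N=2$ on a cubic surface. For $N=1$ the rate is $O(k^{-2})$.
\end{thm}

The heart of the paper is the passage from weak to smooth convergence. Donaldson's method perturbs approximate solutions, which are built from a uniform Bergman kernel expansion on all of $X$; this is not available on a singular variety. We treat \eqref{bal} instead as a nonlocal elliptic equation acting at the length $k^{-1/2}$. We prove for it analogues of Ko\l odziej's estimate \cite{Kol98}, of Savin's small perturbation theorem \cite{Sav07} and of the Schauder estimates, all uniform in $k$.

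\subsection{Relation to other results}
For smooth $X$ and $N=1$, weak convergence is due to Berman-Boucksom-Guedj-Zeriahi \cite{BBGZ13}, Berman-Witt Nystr\"om \cite{BN14} and Takahashi \cite{Tak15}. The closest earlier result is that of Ioos \cite{Ioo21}. He proved Theorem \ref{soliton} for smooth $X$ and $N=1$, with rate $O(k^{-1})$, by Donaldson's method and the spectral gap of the Berezin transform. He also remarked that his method can be extended to coupled metrics. On manifolds, existence at a fixed level is characterized by algebraic stability in \cite{RTZ20,Has21}.

For singular $X$, Berman and Witt Nystr\"om observed after \cite[Theorem 1.7]{BN14} that an extension of their theorem seemed challenging even without automorphisms, and that the existence statement might be false. Theorem \ref{soliton} with $N=1$ gives this extension, together with smooth convergence on $\Xr$.

Several ingredients are borrowed. The choice of $\xi_p$ follows \cite{Tak15,Ioo21}, after Tian-Zhu \cite{TZ02}. The existence proof combines the variational ideas of \cite{BB10,BBGZ13} with a quantized form of Berman's free energy \cite{Ber13}, whose coupled version is studied in \cite{AN26}. The sliding of paraboloids in Lemma \ref{flat} comes from \cite{Sav07}, and counting cubes in place of contact points is familiar from nonlocal equations \cite{CS09}.

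\subsection{Organization of the paper}
Section \ref{prelim} describes the minimizers of the Ding functional. Section \ref{quant} introduces the quantized functionals and the vector fields $\xi_p$. Existence and weak convergence are proved in Section \ref{exist}. The convergence is shown to be locally uniform in Section \ref{unif} and smooth in Section \ref{smooth}. Theorem \ref{expansion} is proved in Section \ref{asymp}.

\subsection{Conventions and remarks}
We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bp$. Bold letters denote $N$-tuples. We drop the indices $i$ and $p$ when possible; constants $c,C>0$ never depend on $p$. Theorems \ref{main} and \ref{soliton} are proved together, the first being the case $\xi=0$. Rationality is assumed for $\xi\ne0$ only because the weighted pluripotential theory that we quote is stated for line bundles. Near the singular set we claim only weak convergence.

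%=====================================================
\section{Preliminaries}\label{prelim}
\subsection{Potentials and functionals}
Fix an equivariant log resolution $Y\to X$, obtained by blowing up centers over the singular set, and a K\"ahler form $\omega_Y$ with volume form $dV$. Pull-backs to $Y$ are left implicit. All reference data are chosen invariant under the compact torus $T\subset\Aut_0(X)$ in use, whose Lie algebra is $\ft$.

The group $\Pic(X)$ is a lattice in $N^1(X)_\R$. Equip a basis of it with $T$-linearizations and smooth metrics. By linearity, every real class $\alpha$ gets a linearization and a smooth form $\vartheta(\alpha)$. Fix K\"ahler forms $\hat\omega_i\in\vartheta(\alpha_i)+dd^cC^\infty(X)$ and write $\omega_{\phi_i}=\hat\omega_i+dd^c\phi_i$. We regard potentials as metrics on $\R$-line bundles, and pull them back as such.

For $\eta\in\ft$ let $\sigma_\eta=\exp(J\eta/2)$. We normalize weights so that $\sigma_\eta^*s=e^{\langle\lambda,\eta\rangle/2}s$ for a section $s$ of weight $\lambda$. For an invariant K\"ahler potential $\phi$, the Hamiltonian $m_\eta(\phi):=\frac{d}{dt}\big|_{0}\sigma_{t\eta}^*\phi$ is bounded independently of $\phi$. Put
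\[
\MA^\eta(\phi):=\frac{e^{m_\eta(\phi)}\omega_\phi^n}{\int_Xe^{m_\eta(\phi)}\omega_\phi^n},\qquad
\AM^\eta(\phi):=\int_0^1\!\!\int_X\phi\,\MA^\eta(t\phi)\,dt .
\]
The denominator does not depend on $\phi$.

Let $\mu_0$ be the probability measure defined by a metric on $-K_X$ with curvature $\sum_i\hat\omega_i$. On $Y$ its density is comparable to $\prod_l|s_l|^{2a_l}$, where the $s_l$ cut out the exceptional divisors and $a_l>-1$. By H\"older's inequality, measures $f\mu_0$ with $f$ bounded in $L^2(\mu_0)$ have densities bounded in $L^q(dV)$ for some $q>1$. Set
\[
\cL(\bphi):=-\log\int_Xe^{-\sum_i\phi_i}\mu_0,\qquad \mu(\bphi):=e^{\cL(\bphi)-\sum_i\phi_i}\mu_0 .
\]
For a probability measure $\nu$, the relative entropy satisfies
\begin{equation}\label{ent}
\cL(\bphi)+\Ent(\nu\,|\,\mu(\bphi))=\sum_i\int_X\phi_i\,\nu+\Ent(\nu\,|\,\mu_0).
\end{equation}

Let $\xi$ generate a compact torus $T_0$. A \emph{coupled K\"ahler-Ricci soliton} is a tuple of bounded $T_0$-invariant potentials, K\"ahler on $\Xr$, with
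\begin{equation}\label{sol}
\MA^\xi(\phi_1)=\dots=\MA^\xi(\phi_N)=\mu(\bphi).
\end{equation}
The corresponding \emph{Ding functional} is $\cD(\bphi):=\cL(\bphi)-\sum_i\AM^\xi(\phi_i)$.

We use the following known facts. In (P1) and (P2) all potentials and measures are invariant. For these two see \cite{EGZ09,BBGZ13,BBEGZ19} when $\xi=0$, and \cite[Theorem 1.2 and Section 2]{BN14} when the class is rational.
\begin{itemize}
\item[(P1)] Every $\hat\omega_i$-psh function is a decreasing limit of smooth K\"ahler potentials (\cite{CGZ13}; for an irrational class, use slightly larger rational classes and rescale). The functional $\AM^\xi$ extends by such limits. It is increasing and concave, has derivative $\MA^\xi$, and is affine along bounded geodesics. If $\AM^\xi(\phi)>-\infty$, then $\phi$ has zero Lelong numbers on $Y$.
\item[(P2)] Let $\nu$ be a probability measure with density in $L^q(dV)$, $q>1$. Then $\int\phi\,\nu-\AM^\xi(\phi)$ has a unique minimizer modulo constants. It is bounded, and it is the unique finite energy solution of $\MA^\xi(\phi)=\nu$.
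\item[(P3)] Let $(u_t)_{0\le t\le1}$ be a bounded psh path of metrics on $-K_X$, Lipschitz in $t$, with curvatures $\omega_t$. Then $-\log\int e^{-u_t}$ is convex. If it is affine, there is a one-parameter subgroup $\Psi\colon\C\to\Aut_0(X)$ with $\Psi(\zeta)^*\omega_{{\rm Re}\,\zeta}=\omega_0$ for $0\le{\rm Re}\,\zeta\le1$.
\end{itemize}
Statement (P3) is Berndtsson's theorem \cite{Bern15}, in the form given in \cite[Appendix C and the proof of Theorem 5.1]{BBEGZ19}. If the path is invariant under a compact torus, then $\Psi$ commutes with that torus. Indeed, normalize the $u_t$ to have volume one and consider their $L^2$ products on $H^0(X,-mK_X)$, for $m$ large and divisible. They are invariant, and they determine the generator of $\Psi$, since this generator is self-adjoint.

By \cite{DK01}, if $\bphi_p\to\bphi$ in $L^1$, the $\phi_{i,p}$ are $C\omega_Y$-psh and $\bphi$ has zero Lelong numbers, then
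\begin{equation}\label{DK}
e^{-\sum_i\phi_{i,p}}\to e^{-\sum_i\phi_i}\quad\text{in }L^2(\mu_0).
\end{equation}

\subsection{Minimizers of the Ding functional}
From now on $\bphi_\infty$ is the given solution of \eqref{sol}. Let $G$ be the identity component of the centralizer of $T_0$ in $\Aut_0(X)$; so $G=\Aut_0(X)$ if $\xi=0$. Let $U\subset G$ be the stabilizer of $\sum_i\omega_{i,\infty}$. It is compact, since it preserves an $L^2$ product on $H^0(X,-mK_X)$. The next proposition follows the arguments of \cite{HN19,BBEGZ19}.

\begin{prop}\label{minim}
The tuple $\bphi_\infty$ minimizes $\cD$ among $T_0$-invariant tuples of finite energy. Every minimizer lies in its $G$-orbit, modulo constants. Moreover $\fg=\fu\oplus J\fu$.
\end{prop}
\begin{proof}
Join $\bphi_\infty$ to a bounded tuple by geodesics. Then $\cD$ is convex by (P1) and (P3), and its initial slope is non-negative by \eqref{sol} and the concavity of $\AM^\xi$. Decreasing approximation gives the first claim.

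Let $\bphi$ be another minimizer. By \eqref{ent} with $\nu=\mu(\bphi)$, each $\phi_i$ minimizes the functional in (P2). So $\phi_i$ is bounded and $\MA^\xi(\phi_i)=\mu(\bphi)$. Along the geodesics from $\bphi_\infty$ to $\bphi$ the functional $\cD$ is constant, and hence $\cL$ is affine. Applying (P3) to the sum of the geodesics, we get $\Psi\colon\C\to G$ with $\Psi(\sqrt{-1}\R)\subset U$ and $\Psi(1)^*\mu(\bphi)=\mu(\bphi_\infty)$. By (P2), $\Psi(1)^*\bomega_{\bphi}=\bomega_\infty$.

Applied to the translates of $\bphi_\infty$, this gives $G=U\exp(J\fu)$, so $\dim_\R G\le2\dim U$. Since $\fu\cap J\fu=0$, the last claim follows.
\end{proof}

We now take $T\supset T_0$ to be the connected center of the identity component of $U$. Then $T$ is central in $G$, and $\fg=[\fg,\fg]\oplus\ft\oplus J\ft$. By (P2), $\bomega_\infty$ is $T$-invariant.

%=====================================================
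\section{Geometric quantization}\label{quant}
\subsection{Spaces and functionals}
Put $\hat\omega_{i,p}:=\hat\omega_i+\vartheta(c_1(E_{i,p})/k_{i,p}-\alpha_i)$. These forms converge smoothly to $\hat\omega_i$, and their sum is $\sum_i\hat\omega_i$. We give $E_{i,p}$ the induced metric $|\cdot|$ with curvature $k_{i,p}\hat\omega_{i,p}$. Potentials at level $p$ refer to $\hat\omega_{i,p}$.

For large $p$, the bundle $E=E_{i,p}$ is very ample and $\dim H^0(X,E)\sim k^n\alpha_i^n/n!$. Its weights are $O(k)$. So, for bounded vector fields, the numbers in \eqref{FS} satisfy
\begin{equation}\label{wa}
C^{-1}k^{-n}\le w_a\le Ck^{-n}.
\end{equation}
Let $\Hilb(\phi,\nu)$ be the form $\int|s|^2e^{-k\phi}\nu$, and let $\hat H=\Hilb(0,dV)$. For an invariant form $H$ and $\eta\in\ft$, choose an $\hat H$-orthonormal, $H$-orthogonal basis $(s_a)$ of weight vectors. With $w_a$ defined by $\eta$, set
\[
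\AM_p^\eta(H):=-\frac1k\sum_aw_a\log H(s_a,s_a).
\]
This is a combination of log-determinants on the weight spaces. It is decreasing in $H$ and affine along geodesics of invariant forms. The \emph{quantized Ding functional} is
\[
\cD_p^\eta(\bH):=\cL(\FS^\eta(\bH))-\sum_i\AM_p^\eta(H_i).
\]
It is unchanged by scaling any $H_i$.

\begin{lem}\label{bergman}
Let $\psi$ be a smooth invariant K\"ahler potential for $\hat\omega_i$, and let $\eta_p\to\eta$ in $\ft$. Let $(s_a)$ be a $\Hilb(\psi,dV)$-orthonormal basis of weight vectors, and $B=\sum_a|s_a|^2e^{-k\psi}$. Then:
\begin{enumerate}
\item $B\le Ck^n$, and $k^{-n}\sum_ae^{\langle\lambda_a,\eta_p\rangle/k}|s_a|^2e^{-k\psi}dV\to e^{m_\eta(\psi)}\omega_\psi^n/n!$ weakly;
\item $\AM_p^{\eta_p}(\Hilb(\psi,dV))\to\AM^\eta(\psi)$;
\item $\Hilb(\psi,\mu_0)\ge k^{-C}\Hilb(\psi,dV)$ for large $p$.
\end{enumerate}
\end{lem}
\begin{proof}
The submean inequality on balls of radius $k^{-1/2}$ in $Y$ gives $B\le Ck^n$. On $\omega_\psi$-balls of radius $Rk^{-1/2}$, with $R\to\infty$, it gives $\limsup k^{-n}B\,dV\le\omega_\psi^n/n!$ pointwise on $\Xr$. The total masses agree in the limit, so $k^{-n}B\,dV\to\omega_\psi^n/n!$ in $L^1$. With $\sigma=\sigma_{\eta_p/k}$ we have
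\begin{equation}\label{shift}
\sum_ae^{\langle\lambda_a,\eta_p\rangle/k}|s_a|^2e^{-k\psi}=(B\circ\sigma)\,e^{k(\sigma^*\psi-\psi)},
\end{equation}
and the last exponent tends uniformly to $m_\eta(\psi)$. This proves (1).

The derivative of $t\mapsto\AM_p^{\eta_p}(\Hilb(t\psi,dV))$ is the integral of $\psi$ against the measure in (1) for $t\psi$, normalized to mass one. So (2) follows by dominated convergence.

Finally, the density $\varrho$ of $\mu_0$ is bounded below by the exponential of a quasi-psh function. Hence the mean of $\log\varrho$ over any coordinate ball of radius $1/k$ is at least $-C\log k$. The submean inequality for $\log|s|^2$ on such balls, followed by Jensen's inequality, gives $\sup|s|^2e^{-k\psi}\le k^C\int|s|^2e^{-k\psi}\mu_0$. This implies (3).
\end{proof}

\subsection{The obstruction and the choice of the vector field}
Every $g\in G$ lifts to $E_i$, uniquely up to a scalar. The lift commutes with $T$, because $G$ is connected. Let $g^*H$ be the form with orthonormal basis $(g^*s_a)$, where $(s_a)$ is $H$-orthonormal. Then $\FS^\eta(g^*H)=g^*\FS^\eta(H)$, and both $\AM_p^\eta$ and $\cL\circ\FS^\eta$ change by constants independent of $\bH$. So $\cD_p^\eta(g^*\bH)-\cD_p^\eta(\bH)$ defines a continuous homomorphism $G\to\R$.

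Our linearization of $-K_X$ differs from the canonical one by some $\kappa\in\ft^*$, with the sign chosen so that $\cL(\sigma_\zeta^*\bphi)=\cL(\bphi)+\langle\kappa,\zeta\rangle$. Define
\begin{equation}\label{Fut}
\Phi_p(\eta):=\sum_i\log\Big(k_i^{-n}\sum_ae^{\langle\lambda_{i,a},\eta\rangle/k_i}\Big)-\langle\kappa,\eta\rangle,
\qquad \Fut_p:=d\Phi_p(0)\in\ft^* .
\end{equation}
Since $\sigma_\zeta^*H=e^{-\langle\lambda,\zeta\rangle}H$ on the weight space $\lambda$, we find
\begin{equation}\label{char}
\cD_p^\eta(\sigma_\zeta^*\bH)-\cD_p^\eta(\bH)=-\langle d\Phi_p(\eta),\zeta\rangle,\qquad\zeta\in\ft .
\end{equation}
For $\eta=0$ this holds for all tuples $\bH$, invariant or not.

\begin{prop}\label{xi}
For large $p$, the function $\Phi_p$ has a unique critical point $\xi_p$, and $\xi_p\to\xi$. The functional $\cD_p^{\xi_p}$ is $G$-invariant.
\end{prop}
\begin{proof}
By Lemma \ref{bergman}(1), $\Phi_p$ converges locally uniformly to
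\[
\Phi(\eta)=\sum_i\log\int_Xe^{m_\eta(0)}\frac{\hat\omega_i^n}{n!}-\langle\kappa,\eta\rangle .
\]
Both $\Phi_p$ and $\Phi$ are strictly convex, as $T$ acts effectively. For smooth $\bphi$, the slope of $t\mapsto\cD(\sigma_{t\zeta}^*\bphi)$ is the constant $-\langle d\Phi(\xi),\zeta\rangle$. Since $\cD$ is bounded below, $d\Phi(\xi)=0$. This gives the first claim. The homomorphism $G\to\R$ attached to $\xi_p$ has zero derivative on $[\fg,\fg]$ and on $\ft$, and also on $J\ft$ by \eqref{char}. So it is trivial.
\end{proof}

From now on we write $\FS$, $\AM_p$, $\cD_p$ for the objects attached to $\xi_p$.

%=====================================================
\section{Existence and weak convergence of relatively balanced metrics}\label{exist}
\begin{prop}\label{weak}
For large $p$ there is a $T$-invariant tuple $\bH_p$ balanced relative to $\xi_p$. It can be chosen so that $\FS(\bH_p)\to\bphi_\infty$ in $L^1$.
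\end{prop}
\begin{proof}
Write $\mu(\bphi_\infty)=f_\infty\mu_0$. Let $\cV$ be the set of $T$-invariant probability measures $f\mu_0$ with
\[
f\ge\tfrac12\inf f_\infty,\qquad \|f\|_{L^2(\mu_0)}\le2\|f_\infty\|_{L^2(\mu_0)} .
\]
It is weakly compact in $L^2(\mu_0)$. Put $I(H,\nu):=\int\FS(H)\,\nu-\AM_p(H)$. By \eqref{ent},
\begin{equation}\label{free}
\cM_p(\bH,\nu):=\sum_iI(H_i,\nu)+\Ent(\nu\,|\,\mu_0)=\cD_p(\bH)+\Ent\big(\nu\,|\,\mu(\FS(\bH))\big).
\end{equation}

\emph{Step 1: a constrained minimizer.} Fix $p$, and scale $H$ so that its least eigenvalue with respect to $\hat H$ is $1$. Then $\FS(H)\ge k^{-1}\log(\min_aw_a\,|s|^2)$ for some $\hat H$-unit section $s$. So $\int\FS(H)\,\nu$ is bounded below, uniformly for $\nu\in\cV$. On the other hand, $-\AM_p(H)$ tends to infinity with the largest eigenvalue. As the entropy is lower semicontinuous, $\cM_p$ attains its minimum over invariant $\bH$ and $\nu\in\cV$, say at $(\bH_p,\nu_p)$.

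Let $(s_a)$ be an $H$-orthonormal basis of weight vectors. If we multiply $H(s_a,s_a)$ by $e^{tb_a}$, the derivative of $I(H,\nu)$ at $t=0$ is
\begin{equation}\label{dI}
\frac1k\sum_aw_ab_a\Big(1-\int_X|s_a|^2e^{-k\FS(H)}\nu\Big).
\end{equation}
Hence, with $\bphi_p:=\FS(\bH_p)$,
\begin{equation}\label{nubal}
H_{i,p}=\Hilb(\phi_{i,p},\nu_p).
\end{equation}
It remains to show that $\nu_p=\mu(\bphi_p)$ and to identify the limit.

\emph{Step 2: the limit.} Test $\cM_p$ with $H_i=\Hilb(\psi_i,dV)$ and $\nu=\mu(\bphi_\infty)$, where the $\psi_i$ are smooth. By Lemma \ref{bergman} and \eqref{wa}, $\FS(H_i)\le\psi_i+C/k_i$ and $\AM_p(H_i)\to\AM^\xi(\psi_i)$. Letting $\psi_i$ decrease to $\phi_{i,\infty}$ gives
\begin{equation}\label{limsup}
\limsup_p\cM_p(\bH_p,\nu_p)\le\cD(\bphi_\infty).
\end{equation}
Normalize $\sup\phi_{i,p}=0$, and pass to a subsequence with $\bphi_p\to\bphi$ in $L^1$. Let $\psi>\phi_i$ be a smooth invariant K\"ahler potential. By Hartogs' lemma, $\phi_{i,p}\le\psi$ for large $p$. So \eqref{nubal}, the bound $\nu_p\ge c\mu_0$ and Lemma \ref{bergman}(3) give $H_{i,p}\ge k^{-C}\Hilb(\psi,dV)$. By Lemma \ref{bergman}(2) and (P1),
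\begin{equation}\label{usc}
\limsup_p\AM_p(H_{i,p})\le\AM^\xi(\phi_i)\le0 .
\end{equation}
The integrals $\int\phi_{i,p}\,\nu_p$ are bounded, because the densities of $\nu_p$ are bounded in $L^q(dV)$. So \eqref{free}, \eqref{limsup} and \eqref{usc} show that $\AM^\xi(\phi_i)>-\infty$ for all $i$. By (P1) and \eqref{DK}, $\cL(\bphi_p)\to\cL(\bphi)$. Therefore
\[
\cD(\bphi)\le\liminf_p\cD_p(\bH_p)\le\cD(\bphi_\infty).
\]
By Proposition \ref{minim}, $g^*\bphi=\bphi_\infty$ modulo constants for some $g\in G$.

\emph{Step 3: the constraint is inactive.} Modulo constants, $\FS(g^*\bH_p)\to\bphi_\infty$ in $L^1$. By \eqref{DK} and Hartogs' lemma, the measure $\nu_p':=\mu(\FS(g^*\bH_p))$ lies in $\cV$ for large $p$. Minimality and Proposition \ref{xi} give
\[
\cD_p(\bH_p)+\Ent(\nu_p\,|\,\mu(\bphi_p))\le\cM_p(g^*\bH_p,\nu_p')=\cD_p(g^*\bH_p)=\cD_p(\bH_p).
\]
Hence $\nu_p=\mu(\bphi_p)$, and $\bH_p$ is balanced relative to $\xi_p$.

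Every subsequence has a further subsequence to which this applies. So $\bH_p$ is relatively balanced for all large $p$, and the $L^1$ distance from $\bphi_\infty$ to the orbit of $\bphi_p$ under $G$ and constants tends to zero.
\end{proof}

\begin{proof}[Proof of (1) and (3) in Theorem \ref{main}, and of (1) in Theorem \ref{soliton}]
For (1), only uniqueness is left. Let $\bH$ and $\bH'$ be balanced relative to $\xi_p$; here we use the torus generated by $\xi_p$ in place of $T$. By the computation \eqref{dI}, both are critical points of $\cD_p$. The map $\FS$ sends geodesics to psh paths. So $\cD_p$ is convex, hence constant, on the geodesic from $\bH$ to $\bH'$. By (P3), after an automorphism commuting with $\xi_p$, the two tuples have the same measure $\mu$. Then $H_i$ and $H_i'$ are critical points of $I(\cdot,\mu)$. This functional is strictly convex along geodesics other than scalings, because $\log\sum_aw_ae^{-tb_a}|s_a|^2$ is strictly convex in $t$ at a general point unless all $b_a$ agree. So $H_i$ and $H_i'$ are proportional.

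For (3), a balanced tuple is a critical point of $\cD_p^0$, so it forces $\Fut_p=0$ by \eqref{char}. By Proposition \ref{xi} this is equivalent to $\xi_p=0$. In that case Proposition \ref{weak} provides a balanced tuple.
\end{proof}

%=====================================================
\section{A quantized Ko\l odziej estimate}\label{unif}
Let $\bphi_p=\FS(\bH_p)\to\bphi_\infty$ be as in Proposition \ref{weak}. By \eqref{DK}, the measures $\mu_p=\mu(\bphi_p)$ have densities bounded in $L^q(dV)$, $q>1$. In the next proof, the codimension of a space of sections plays the part of the capacity in \cite{Kol98}.

\begin{prop}\label{C0}
$\bphi_p\to\bphi_\infty$ locally uniformly on $\Xr$.
\end{prop}
\begin{proof}
Fix $i$ and drop it from the notation. The upper bound is Hartogs' lemma. For the lower bound, fix a compact subset of $\Xr$ and $\delta>0$.

\emph{Step 1: a barrier.} There is an effective divisor $Z$ on $Y$ with $Y\setminus Z=\Xr$, and a function $\rho=c\log|s_Z|^2-C\le\phi_\infty$, with $|s_Z|\le1$, such that $\hat\omega+dd^c\rho$ is a K\"ahler current. If $X$ is smooth, $Z=0$ and $\rho$ is constant. Let $\psi+2\delta$ be a regularized maximum, with error at most $\delta$, of
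\[
(1-\e)\phi_\infty+\e\rho\qquad\text{and}\qquad \tfrac\e2\rho-C' .
\]
For $\e$ small and $C'$ large, $\psi\le\phi_\infty-\delta$ everywhere and $\psi\ge\phi_\infty-3\delta$ on the compact set. Near $Z$ the second function dominates. Hence $\psi-\e'\log|s_Z|^2$ is smooth on $Y$ for $\e'=c\e/2$, and $\hat\omega+dd^c\psi-\e'[Z]$ is a K\"ahler form.

Let $\psi_p\le\psi$ be obtained by replacing $\e'$ with $\lceil k\e'\rceil/k$. Then $|\cdot|^2e^{-k\psi_p}$ is a smooth metric on $E-\lceil k\e'\rceil Z$, whose curvature divided by $k$ converges smoothly to a K\"ahler form. Choose a basis $(s_a)$ of $H^0(Y,E-\lceil k\e'\rceil Z)\subset H^0(X,E)$ which is orthonormal for $\Hilb(\psi_p,dV)$ and orthogonal for $H_p$. Write $H_p(s_a,s_a)=e^{kt_a}$. The usual peak section estimates and \eqref{wa} give
\begin{equation}\label{two}
c_1k^n\le\sum_a|s_a|^2e^{-k\psi_p}\le Ck^n,\qquad \sum_ae^{-kt_a}|s_a|^2\le Ck^ne^{k\phi_p}.
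\end{equation}

\emph{Step 2: counting eigenvalues.} For $t\ge0$ put
\[
\beta(t):=k^{-n}\#\{a:t_a>t\},\qquad v_t:=\frac1k\log\Big(k^{-n}\sum_{t_a\le t}|s_a|^2e^{-k\psi_p}\Big).
\]
The function $v_t$ is $C\omega_Y$-psh. By \eqref{two},
\begin{equation}\label{vt}
v_t\le C/k,\qquad \phi_p-\psi_p\ge v_t-t-C/k .
\end{equation}
By \eqref{bal}, $\int e^{-kt_a}|s_a|^2e^{-k\phi_p}\mu_p=1$ for every $a$. Sum over $t_a>t$, and bound the integrand by each of the two upper bounds in \eqref{two}. This gives
\begin{equation}\label{count}
\beta(t)\le C\int_X\min\big(1,e^{-k(t+\phi_p-\psi_p)}\big)\mu_p .
\end{equation}
Since $\phi_p\to\phi_\infty\ge\psi_p+\delta$ in measure, $\beta(0)\to0$ as $p\to\infty$.

\emph{Step 3: iteration.} Suppose $\beta(t)>0$, and let $r=C_1\beta(t)^{1/2n}$ with $C_1$ a large constant. Then $r$ is small, and $r^2\ge1/k$ because $\beta(t)\ge k^{-n}$. The function $\sum_{t_a>t}|s_a|^2e^{-k\psi_p}$ has integral $k^n\beta(t)$. So every ball of radius $r$ in $Y$ contains a point where it is at most $c_1k^n/2$. At that point $v_t\ge-C/k\ge-Cr^2$.

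After dilation by $1/r$, the function $v_t/r^2$ is therefore uniformly quasi-psh, bounded above, and bounded below at some point of each unit ball. By uniform integrability \cite[Theorem 4.4.5]{Hor90}, the integral of $e^{-cv_t/r^2}$ over a ball of radius $r$ is at most $Cr^{2n}$. Summing over a covering and using H\"older's inequality, we obtain
\[
\int_Xe^{-Av_t}\mu_p\le C,\qquad A:=c\,\beta(t)^{-1/n}\le k .
\]
Now use \eqref{count} at $t+\tau$, together with \eqref{vt} and $\min(1,e^{-kx})\le e^{-Ax}$:
\[
\beta(t+\tau)\le C\exp\big(-c\,\tau\beta(t)^{-1/n}\big),\qquad\tau>0 .
\]
For $\tau=\beta(t)^{1/2n}$ and large $p$, the right side is at most $\beta(t)/2$. Iterating from $t=0$, we reach $\beta(t_*)=0$ for some $t_*\le C\beta(0)^{1/2n}$. Then $v_{t_*}\ge-C/k$ by \eqref{two}, and \eqref{vt} gives $\phi_p\ge\psi_p-o(1)$. So $\phi_p\ge\phi_\infty-4\delta$ on the compact set for large $p$.
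\end{proof}

%=====================================================
\section{The $C^\infty$-convergence}\label{smooth}
\subsection{The local system}
Let $B\subset\C^n$ be a coordinate ball in a Stein or quasi-projective manifold $\Omega$. Let $F\to\Omega$ be a line bundle with a continuous semipositively curved metric, whose weight over $B$ is $W$. Consider the $L^2$ holomorphic $F$-valued $n$-forms $s$ on $\Omega$, with the norm scaled so that $B$ contributes $\int_B|s|^2e^{-W}$ (Lebesgue measure). Put $K(z)=\sup_s|s(z)|^2/\|s\|^2$ for $z\in B$. We call $(K,W)$ a \emph{Bergman pair}.

Changing the trivialization adds the same pluriharmonic function to $W$ and $\log K$. The only global fact we use is the $L^2$ estimate for $\bp$ \cite{Dem82}, for data supported in a part of $B$ where the weight is strictly psh. In the quasi-projective case one applies it on an affine open set, and extends the resulting $L^2$ holomorphic section.

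\begin{thm}\label{local}
For $i=1,\dots,N$, consider sequences of Bergman pairs $(K_i,W_i)$ on the unit ball $B_1$ such that
\begin{equation}\label{sys}
W_i=k_i\phi_i+\sum_j\phi_j,\qquad \log\big(k_i^{-n}K_i(\sigma_iz)\big)=k_i\phi_i(z)+g_i(z).
\end{equation}
Assume that $k_i\to\infty$, that $\sigma_i$ is holomorphic with $k_i(\sigma_i-\id)\to\Xi_i$ locally uniformly, and that $g_i\to g_{i,\infty}$ in $C^\infty_{\rm loc}$. Assume also that $\phi_i\to\phi_{i,\infty}$ locally uniformly, where the $\phi_{i,\infty}$ are smooth, strictly psh, and satisfy
\begin{equation}\label{limeq}
\log\big(\pi^{-n}\det(\partial_a\partial_{\bar b}\phi_{i,\infty})\big)+d\phi_{i,\infty}(\Xi_i)+\sum_j\phi_{j,\infty}=g_{i,\infty}.
\end{equation}
Then $\phi_i\to\phi_{i,\infty}$ in $C^\infty_{\rm loc}(B_1)$.
\end{thm}

For each component we write
\[
h=k^{-1/2},\qquad u=W/k,\qquad \psi=k^{-1}\log(k^{-n}K),\qquad f=g-\sum_j\phi_j .
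\]
Then $\phi=\psi\circ\sigma-g/k$, and
\begin{equation}\label{one}
k\psi(\sigma z)=ku(z)+f(z).
\end{equation}
The \emph{rescaled coordinates} are $z/h$. In them the Bergman kernel is $k^{-n}K$.

\subsection{Two estimates for Bergman kernels}
Let $Q$ be a real quadratic polynomial with complex Hessian $A=A_Q>0$. Let $\gamma_{A,y}$ be the Gaussian probability measure with density $\pi^{-n}\det A\,e^{-A(z-y,z-y)}$. Let $\Delta_A=\tr_A\partial\bp$, so that $\int P\,d\gamma_{A,y}=P(y)+\Delta_AP$ for quadratic $P$. The point of the next lemma is that no derivative of $W$ is controlled, and that $v$ may be large.

\begin{lem}\label{sand}
Given $\Lambda$, there are $\e_0,c,R_0>0$ with the following property. Let $(K,W)$ be a Bergman pair, $\Lambda^{-1}\le A_Q\le\Lambda$ and $R\ge R_0$. If $v=W-Q$ satisfies $|v|\le\e_0R^2$ on $B_R(y)$, then
\[
-\log\int_{B_R(y)}e^{-v}d\gamma_{A,y}-e^{-cR^2}\le\log\frac{\pi^nK(y)}{\det A}-Q(y)\le\int_{B_R(y)}v\,d\gamma_{A,y}+e^{-cR^2}.
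\]
\end{lem}
\begin{proof}
Change the coordinates linearly and the trivialization, and shrink $R$ by a fixed factor. We may then assume $y=0$, $Q=|z|^2$ and $|v|\le R^2/100$ on $B_R$. Let $\gamma'$ be the restriction of $\gamma=\gamma_{I,0}$ to $B_R$, normalized to mass one. For holomorphic $s$, Jensen's inequality and the submean inequality give
\[
\log\int|s|^2e^{-v}d\gamma'\ge\log|s(0)|^2-\int v\,d\gamma' .
\]
This is the upper bound.

For the lower bound, replace $W$ by
\[
W'=\max\Big(W-\frac{R^2}4,\ \frac{|z|^2}2-\frac{R^2}{100}\Big)\quad\text{on }B_R,
\]
and subtract $R^2/4$ from the weight elsewhere on $\Omega$. The first entry dominates near $\partial B_R$, and the second on $B_{R/2}$. So $W'\le W$ defines a semipositively curved metric on $F$. Let $\chi$ be a cut-off function equal to $1$ on $B_{R/4}$ and supported in $B_{R/2}$. We can solve $\bp w=\bp\chi$ on $\Omega$ with
\[
\|w\|_W^2\le\|w\|_{W'}^2\le CR^{2n}e^{-R^2/32+R^2/100}.
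\]
As $w$ is holomorphic and $W'\le1$ on $B_1$, we have $|w(0)|\le C\|w\|_{W'}$. The holomorphic section $\chi-w$ shows that
\[
K(0)\ge\frac{(1-|w(0)|)^2}{(\|\chi\|_W+\|w\|_W)^2}.
\]
Finally, $ce^{-R^2/100}\le\|\chi\|_W^2\le\pi^n\int_{B_R}e^{-v}d\gamma$, and $1/32>2/100$.
\end{proof}

Below the length $h$, regularity comes from holomorphicity. Polynomials are called \emph{bounded} if their degrees and coefficients are bounded along the sequence.

\begin{lem}\label{micro}
Let $2<t'<t$, with $t'$ not an integer.
\begin{enumerate}
\item If $P$ is a bounded polynomial and $|\psi-P|\le Ch^t$ on $B_{4h}(x)$, then $|\nabla^m(\psi-P)|\le C_mh^{t'-m}$ on $B_h(x)$ for all $m$.
\item Suppose that for all $x$ in an open set and all $r\in[h,r_0]$, there is a bounded polynomial $P$ with $|\psi-P|\le Cr^t$ on $B_r(x)$. Then $\psi$ is locally bounded in $C^{t'}$ on that set.
\end{enumerate}
\end{lem}
\begin{proof}
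(1) Use rescaled coordinates centered at $x$, and remove the pluriharmonic terms of $kP$ of degree at most two by a change of trivialization. Then $kP$ is bounded with all derivatives, and the Bergman kernel is bounded above and below on $B_4$. Its polarization is holomorphic in $(z,\bar z')$, and is bounded by the Cauchy-Schwarz inequality. So Cauchy's estimates bound all derivatives of $k(\psi-P)$ on $B_2$. Interpolate between these bounds and $|k(\psi-P)|\le Ch^{t-2}$.

(2) By (1) and Taylor's formula, $\psi$ is approximated to order $r^{t'}$ by polynomials of degree $\lfloor t'\rfloor$ for $r\le h$ as well. This is Campanato's characterization of $C^{t'}$.
\end{proof}

\subsection{Improvement of flatness}
The error made by a quadratic polynomial in the equation is
\[
\cE_z(Q):=\log(\pi^{-n}\det A_Q)+k\big(Q(\sigma z)-Q(z)\big)-f(z).
\]
Call $Q$ \emph{$\Lambda$-admissible} if its coefficients are bounded by $\Lambda$ and $\Lambda^{-1}\le A_Q\le\Lambda$. For such $Q$ and small $\tau$ we have $\frac d{d\tau}\cE_x(Q+\tau|z-x|^2)\ge c$. So a small error $\cE_x(Q)$ can be removed by a correction of the same order.

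\begin{lem}\label{flat}
Given $\Lambda$ there are $\theta\in(0,1/4]$ and $C_0$, and given also $M$ there is $r_0>0$, with the following property. Let a Bergman pair satisfy \eqref{one}, with $\|k(\sigma-\id)\|_{C^1}\le M$. Let $k^{-9/20}\le r\le r_0$, and let $Q$ be $\Lambda$-admissible with
\[
\cE_x(Q)=0,\qquad \sup_{B_r(x)}|u-Q|\le r^{5/2},\qquad \osc_{B_r(x)}f\le Mr .
\]
Then there is a quadratic polynomial $Q'$ with
\[
\cE_x(Q')=0,\qquad \sup_{B_{\theta r}(x)}|u-Q'|\le(\theta r)^{5/2},\qquad \sup_{B_r(x)}|Q'-Q|\le C_0r^{5/2}.
\]
\end{lem}
\begin{proof}
Take $x=0$, and consider any sequence of such data, indexed by $j$, with $r\to0$. It suffices to find $Q'$ along a subsequence, with $\theta$ and $C_0$ depending only on $n$ and $\Lambda$. We may assume $A_j=A_Q\to A$. Put $a=r^{1/2}$ and $R=r/h\ge k^{1/20}$. Then $e^{-cR^2}=o(a)$ for every $c>0$. Define
\[
V_j(y):=r^{-5/2}(u-Q)(ry)\quad\text{on }B_1,
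\]
extended by zero. We may assume that $V_j$ converges weakly-$*$ in $L^\infty$ to some $V$. We claim that \emph{on $B_{1/2}$ the convergence is locally uniform and $\Delta_AV=0$.}

In Steps 1--3 we use rescaled coordinates $z=Ry$. In them $v:=k(u-Q)=aR^2V_j(z/R)$ and $|\sigma z-z|\le Cr/R$. By hypothesis $\cE_z(Q)=O(r)=o(a)$ on $B_R$. Apply Lemma \ref{sand} at $\sigma z$ and use \eqref{one}. For $z\in B_{R/2}$ we get
\begin{gather}
v(z)\le\int v\,d\gamma_{A_j,\sigma z}+o(a),\label{sub}\\
(v-\ell)(z)\ge-\log\int_{B_{R/4}(\sigma z)}e^{-(v-\ell)}d\gamma_{A_j,\sigma z}-o(a).\label{super}
\end{gather}
In \eqref{super} we have added to $kQ$ an arbitrary affine function $\ell$ with $|\ell|\le CaR^2$ on $B_R$, and used $\ell(\sigma z)-\ell(z)=O(ar)$. The errors are uniform in $z$ and $\ell$. Let
\[
V^*(y)=\limsup_{j\to\infty,\ y'\to y}V_j(y'),\qquad V_*(y)=\liminf_{j\to\infty,\ y'\to y}V_j(y').
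\]

\emph{Step 1: a submean inequality.} Let $y_j\to y\in B_{1/2}$ and $t>0$. Redefine $\sigma$ as the identity outside $B_{R/2}$. Start at $Ry_j$ and run $\lfloor tR^2\rfloor$ steps of the Markov chain with transition law $\gamma_{A_j,\sigma z}$. The law of its path has relative entropy at most $CtR^2(r/R)^2\to0$ with respect to the Gaussian random walk without the shift $\sigma$. By Pinsker's inequality, the two laws are $o(1)$ apart in total variation. So the chain leaves $B_{R/2}$ with probability at most $Ce^{-c/t}+o(1)$, where $c$ depends on $y$. Also, the law of its endpoint divided by $R$ converges to $\gamma_{A/t,y}$ in $L^1$.

Iterate \eqref{sub} up to the exit time and divide by $aR^2$. The accumulated error is $o(1)$, and $|V_j|\le1$. We obtain
\begin{equation}\label{mean}
V^*(y)\le\int V\,d\gamma_{A/t,y}+Ce^{-c/t}.
\end{equation}

\emph{Step 2: contact from below.} Let $P$ lie in a bounded set of quadratic polynomials, and fix $\varrho\in(0,1/8)$. Suppose that $V_j-P$ attains its minimum over $B_\varrho(y_j)$ at $y_j\in B_{1/2}$. Put $z_j=Ry_j$ and $q(z)=aR^2P(z/R)+\text{const}$, so that $d:=v-q$ is non-negative on $B_{\varrho R}(z_j)$ and vanishes at $z_j$.

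Apply \eqref{super} at $z_j$, with $\ell$ tangent to $q$ there. Since $|v-\ell|\le CaR^2$ and $a\to0$, the part of the integral outside $B_{\varrho R}(z_j)$ is at most $e^{-cR^2}$. Hence
\[
\int_{B_{\varrho R}(z_j)}e^{-d}e^{-(q-\ell)}d\gamma_{A_j,\sigma z_j}\ge1-o(a).
\]
Without the factor $e^{-d}$, this integral equals $1-a\Delta_AP+o(a)$. Subtracting, we find
\begin{equation}\label{contact}
0\le c\int_{B_2(z_j)}\min(d,1)\le-a\Delta_AP+o(a),\qquad c=c(n,\Lambda).
\end{equation}

\emph{Step 3: $V^*=V_*$.} Fix $y\in B_{1/2}$ and $\delta>0$. On some neighborhood of $y$ we have $V_*(y)-\delta\le V_j\le V^*(y)+\delta$ for large $j$. Take $\rho<1/4$ so small that $\bar B_\rho(y)$ lies in this neighborhood and in $B_{1/2}$. Along a subsequence, $V_j\le V_*(y)+\delta$ somewhere in $B_{\rho/8}(y)$.

Put $b=32\delta/\rho^2$. For each vertex $w\in B_{\rho/8}(y)$, minimize $V_j+b|\cdot-w|^2$ over $\bar B_\rho(y)$. The minimum is at most $V_*(y)+3\delta$. So a minimum point $y_w$ satisfies $|y_w-w|^2\le\rho^2/8$, and therefore
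\[
y_w\in B_{\rho/2}(y),\qquad V_j(y_w)\le V_*(y)+3\delta .
\]
Let $z_w$, $q_w$, $d_w$ be as in Step 2. By \eqref{contact}, for large $j$ and all $w$,
\begin{equation}\label{dw}
\int_{B_2(z_w)}\min(d_w,1)\le Cab,\qquad C=C(n,\Lambda).
\end{equation}

Divide $\C^n$ into cubes of diameter one. Suppose $z_w$ and $z_{w'}$ lie in the same cube. The affine function $q_{w'}-q_w$ is at most $d_w$, is non-negative at $z_{w'}$, and has gradient of length $2abR|w-w'|$. So the integral in \eqref{dw} is at least $c\min(1,abR|w-w'|)$. Since $ab\to0$, it follows that $|w-w'|\le C/R$. Hence the points $z_w$ occupy at least $c(\rho R)^{2n}$ cubes.

By \eqref{dw} again, $d_w\le C'ab$ on half of the cube containing $z_w$. On that half, $v/(aR^2)\le V_*(y)+3\delta+o(1)$. Thus the set $\{V_j\le V_*(y)+4\delta\}\cap B_\rho(y)$ has $\gamma_{A/\rho^2,y}$-measure at least some $c_2=c_2(n,\Lambda)>0$. If $\rho$ is small enough, \eqref{mean} with $t=\rho^2$ and the weak-$*$ convergence give
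\[
V^*(y)\le(1-c_2)V^*(y)+c_2V_*(y)+C\delta .
\]
As $\delta$ is arbitrary, $V^*=V_*$. So $V_j\to V$ locally uniformly on $B_{1/2}$. In the viscosity sense, $V$ is $\Delta_A$-subharmonic by \eqref{mean} and $\Delta_A$-superharmonic by \eqref{contact}. This proves the claim.

\emph{Step 4: conclusion.} Let $P$ be the second order Taylor polynomial of $V$ at $0$. Then $\Delta_AP=0$, the coefficients of $P$ are bounded, and $|V-P|\le C\theta^3$ on $B_\theta$, with constants depending only on $n,\Lambda$. Choose $\theta$ with $C\theta^3\le\theta^{5/2}/2$. In the original coordinates, put $Q''=Q+r^{5/2}P(\cdot/r)$. Then
\[
\cE_0(Q'')=a\Delta_{A_j}P+O(a^2)+O(r^{3/2})=o(a).
\]
Adding a term $o(a)|z|^2$ gives $Q'$ with $\cE_0(Q')=0$. It has the required properties for large $j$.
\end{proof}

\subsection{The second order estimate}
\begin{prop}\label{C2}
In Theorem \ref{local}, the $\phi_i$ are locally bounded in $C^{17/8}$.
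\end{prop}
\begin{proof}
Let $x$ range over a compact subset of $B_1$. Choose $\Lambda$ so that the second order Taylor polynomials of the $\phi_{i,\infty}$ at $x$ are $\Lambda/2$-admissible. The constant $M$ below depends only on $n$, $\Lambda$, $N$ and the $C^1$ bounds for $g_i$ and $k_i(\sigma_i-\id)$. Then take $r_0$ small, and put $r_m=\theta^mr_0$. Call $i$ \emph{active} at step $m$ if $r_m\ge k_i^{-9/20}$.

Far enough along the sequence, we construct, for each active $i$, a $\Lambda$-admissible $Q_{i,m}$ with
\begin{equation}\label{ind}
\cE_x(Q_{i,m})=0,\qquad |u_i-Q_{i,m}|\le r_m^{5/2}\ \text{ on }B_{r_m}(x).
\end{equation}
For $m=0$, all indices are active. We take the Taylor polynomial of $\phi_{i,\infty}$, whose error tends to zero by \eqref{limeq}, and correct it.

By Lemma \ref{sand}, \eqref{ind} implies
\begin{equation}\label{psiQ}
\big|\psi_i-Q_{i,m}-k_i^{-1}\log(\pi^{-n}\det A_{Q_{i,m}})\big|\le2r_m^{5/2}\ \text{ on }B_{r_m/2}(x).
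\end{equation}
If $m$ is the last active step for $i$, the right side is at most $Ck_i^{-9/8}=Ch_i^{9/4}$. By Lemma \ref{micro}(1), $\nabla(\psi_i-Q_{i,m})=o(1)$ on $B_{r_m/3}(x)$. So $\phi_i$ is $C\Lambda$-Lipschitz on $B_{r_{m+1}}(x)$, with $C=C(n)$.

Suppose now that the construction has reached step $m$. On $B_{r_m}(x)$, we have $\osc\phi_j\le C\Lambda r_m$ for inactive $j$, by what was just shown. For active $j$, we have $\osc u_j\le C\Lambda r_m$ by \eqref{ind}. Since $u_j=\phi_j+k_j^{-1}\sum_l\phi_l$ and $k_j\to\infty$, it follows that $\osc\sum_l\phi_l\le CN\Lambda r_m$. Hence $\osc f_i\le Mr_m$, and Lemma \ref{flat} gives $Q_{i,m+1}$. The coefficients change in total by at most $C\sum_mr_m^{1/2}$, so admissibility persists if $r_0$ is small.

By \eqref{psiQ}, each $\psi_i$ satisfies the hypothesis of Lemma \ref{micro}(2) with $t=9/4$; for radii below the last active one, use the last polynomial. So $\psi_i$, and hence $\phi_i$, is locally bounded in $C^{17/8}$.
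\end{proof}

In particular $\phi_i$ and $u_i$ converge to $\phi_{i,\infty}$ in $C^2_{\rm loc}$, and are locally uniformly strictly psh.

\subsection{Higher order estimates}
Theorem \ref{local} follows from Proposition \ref{C2} and repeated use of the next statement.

\begin{prop}\label{high}
Let $s\ge17/8$ be a non-integer, and suppose that all $\phi_j$ are locally bounded in $C^s$. Then they are locally bounded in $C^{t'}$ for every non-integer $t'<s+1/64$.
\end{prop}
\begin{proof}
Fix $i$ and a non-integer $t$ with $\max(s,t')<t<s+1/64$. The function $u$ is locally bounded in $C^s$. By \eqref{one}, the function $b:=k(\psi-u)$ satisfies $b\circ\sigma=f-k(u\circ\sigma-u)$. So $b$ is locally bounded in $C^{s-1}$.

We work at a point, taken as the origin; all constants are locally uniform in this point. By a linear change, assume that the complex Hessian of $u$ at $0$ is the identity. Let $P$ be the Taylor polynomial of $u$ of degree $\lfloor s\rfloor$. Fix a small ball $B$ around $0$, near whose closure $u$ and $P$ are uniformly strictly psh. Extend $w=u-P$ from $B$ to a compactly supported function on $\C^n$ with $|\nabla^2w(z)|\le C|z|^{s-2}$.

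For $0\le\tau\le1$, let $u_\tau=P+\tau w$. Let $K_\tau$ be the Bergman kernel of the ball $B$ with weight $ku_\tau$, and put $b_\tau=\log(k^{-n}K_\tau)-ku_\tau$. For $z\in\frac12B$ let $e_z$ be the reproducing kernel at $z$, normalized to unit norm. Then $\cB_{\tau,z}=|e_z|^2e^{-ku_\tau}$ is a probability measure.

\emph{Step 1: the measures $\cB_{\tau,z}$.} Let $\gamma_z=\gamma_{kI,z}$. We claim that
\begin{equation}\label{berezin}
\|\cB_{\tau,z}-\gamma_z\|_{L^1}\le C(|z|+h)^{1/32},\qquad \int e^{c|z'-z|/h}\,d\cB_{\tau,z}(z')\le C .
\end{equation}
Use rescaled coordinates centered at $z$, and a trivialization in which the second order Taylor polynomial of $ku_\tau$ is a Hermitian form $A$. On the ball of radius $h^{-1/34}$ we have $ku_\tau=A+O(h^{1/16})$. By Lemma \ref{sand}, $|e_z(0)|^2=\pi^{-n}\det A+O(h^{1/16})$. On the largest ellipsoid $\{A<\text{const}\}$ in that ball, the mean value property gives
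\[
\int|e_z-e_z(0)|^2e^{-A}=\int|e_z|^2e^{-A}-|e_z(0)|^2\int e^{-A}=O(h^{1/16}).
\]
So $\cB_{\tau,z}$ is within $O(h^{1/32})$ of the Gaussian for $A$. Since $|A-I|\le C|z|^{1/8}$, the first estimate follows.

The second is the standard off-diagonal decay; we recall the argument. Write $ku_\tau=2\,{\rm Re}\,l+O(k|\cdot-z|^2)$ with $l$ holomorphic and affine. Let $\chi$ be a radial bump function of mass one on $B_h(z)$. The reproducing kernel at $z$ is the Bergman projection of $\chi':=\chi\exp(\overline{l(z)}-\bar l+ku_\tau)$. So it equals $\chi'-\chi''$, where $\chi''$ is the $L^2$-minimal solution of $\bp\chi''=\bp\chi'$. By \cite{Del98}, the $L^2$ estimate for this solution remains valid with the extra weight $\exp(c\sqrt{1+k|\cdot-z|^2})$, for small $c$. Thus the weighted squared norm of the kernel is at most $Ck^ne^{ku_\tau(z)}\le CK_\tau(z)$, as claimed.

\emph{Step 2: the endpoints.} Clearly $K\le K_1$. Conversely, cut off $e_z$ near $\partial B$ and correct it to a holomorphic section on $\Omega$. By \eqref{berezin}, the correction has norm $O(e^{-c/h})$. It is holomorphic near $z$, so its value there is controlled by the submean inequality. Hence $b=b_1+O(e^{-c/h})$ on $\frac12B$.

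Next, $kP/\lceil k\rceil$ extends from $B$ to a positively curved metric on some fixed $\mathcal O(d)$ over $\mathbb P^n$, with uniform positivity and uniform $C^\infty$ bounds. The same localization compares $K_0$ with the Bergman kernel of its $\lceil k\rceil$-th power. By the uniform Bergman kernel expansion \cite[Theorem 4.1.1]{MM07}, $b_0$ agrees up to $O(h^t)$ with a function bounded in $C^\infty(\frac12B)$. Since $t-2<s-1$, there is a bounded polynomial $P_1$ of degree less than $t-2$ with
\begin{equation}\label{ends}
b_1-b_0=P_1+O\big((|z|+h)^{t-2}\big)\quad\text{on }\tfrac12B .
\end{equation}

\emph{Step 3: a linear equation.} Let $w_z$ be $w$ minus its tangent affine function at $z$. The integral of an affine function against $\cB_{\tau,z}$ is its value at $z$, by the reproducing property. Therefore
\[
\frac{d}{d\tau}b_\tau(z)=k\int w\,d\cB_{\tau,z}-kw(z)=k\int w_z\,d\cB_{\tau,z}.
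\]
We have $k|w_z(z+hy)|\le C(|z|+h)^{s-2}(1+|y|)^s$. By \eqref{berezin} and the Cauchy-Schwarz inequality, replacing $\cB_{\tau,z}$ with $\gamma_z$ costs at most $C(|z|+h)^{s-2+1/64}$. Averaging against $\gamma_z$ is the heat operator $e^{\Delta/k}$, where $\Delta=\Delta_I$. Integrating in $\tau$ and using \eqref{ends}, we get
\[
k(e^{\Delta/k}-1)w=P_1+O\big((|z|+h)^{t-2}\big).
\]
This holds on all of $\C^n$, since the left side is bounded.

Put $\Gamma=\int_0^1e^{\tau\Delta/k}d\tau$, so that $k(e^{\Delta/k}-1)=\Delta\Gamma$. As $\Gamma$ is unipotent on polynomials, $P_1=\Delta\Gamma P_2$ for a bounded polynomial $P_2$ of degree less than $t$. So $w'=w-P_2$ satisfies
\[
\Delta(\Gamma w')=\Theta,\qquad |\Theta|\le C(|z|+h)^{t-2}.
\]

\emph{Step 4: conclusion.} The part of $\Theta$ supported in $B_h$ has a potential of size $O((|z|+h)^t)$. The remaining part is $O(|z|^{t-2})$, and the pointwise Schauder estimate for the Laplacian \cite{CZ61} applies to it, $t$ being a non-integer. Thus $\Gamma w'$ equals a bounded polynomial up to $O((|z|+h)^t)$ near $0$.

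To remove $\Gamma$, note that
\[
w'-\Gamma w'=-k^{-1}\,\mathsf m(-\Delta/k)\,\Theta,\qquad \mathsf m(x)=\frac1{1-e^{-x}}-\frac1x .
\]
The function $\mathsf m(|\zeta|^2)-1$ is a smooth symbol of order $-2$. So $\mathsf m(-\Delta)$ is convolution with a finite measure having finite absolute moments of all orders. After scaling by $h$, this gives $|w'-\Gamma w'|\le Ch^2(|z|+h)^{t-2}$.

Hence $u$ equals a bounded polynomial up to $O((|z|+h)^t)$. So does $\psi=u+h^2b$, because $b$ is bounded in $C^{s-1}$. Lemma \ref{micro}(2) now bounds $\psi$, and hence $\phi$, locally in $C^{t'}$.
\end{proof}

\subsection{End of the proof of Theorems \ref{main} and \ref{soliton}}
It remains to prove the smooth convergence in (2). Take a coordinate ball in $\Xr$ and trivialize the chosen basis of $\Pic(X)$ near it. Let $\phi_i$ now denote the local weight of $\FS(H_{i,p})$, and put $\sigma_i=\sigma_{\xi_p/k_i}$.

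The right side of \eqref{bal} is the $L^2$ norm on $n$-forms with values in $F_i=E_i-K_{\Xr}$, for a metric with curvature $k_i\omega_{\phi_i}+\sum_j\omega_{\phi_j}\ge0$. By normality, the $L^2$ holomorphic forms on $\Omega=\Xr$ are exactly the elements of $H^0(X,E_i)$. On the ball, $\mu(\bphi_p)$ has density $e^{\varkappa_p-\sum_j\phi_j}$, where $\varkappa_p$ is a fixed pluriharmonic function plus the convergent constant $\cL(\bphi_p)$. Absorb $\varkappa_p$ into the trivialization. We get a Bergman pair with $W_i$ as in \eqref{sys} and $K_i=e^{\varkappa_p}\sum_a|f_a|^2$, where the $f_a$ represent an $H_{i,p}$-orthonormal basis.

If $\sigma_i^*$ multiplies the frame of $E_i$ by $\jmath_i$, then \eqref{FS} reads
\[
k_i\phi_i=\log\sum_a|f_a\circ\sigma_i|^2+\log|\jmath_i|^2-\log\sum_ae^{\langle\lambda_a,\xi_p\rangle/k_i}.
\]
This is \eqref{sys} with
\[
g_i=\varkappa_p\circ\sigma_i-\log|\jmath_i|^2+\log\Big(k_i^{-n}\sum_ae^{\langle\lambda_a,\xi_p\rangle/k_i}\Big).
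\]
Both $k_i(\sigma_i-\id)$ and $\log|\jmath_i|^2$ converge smoothly, since $\xi_p$ and $c_1(E_i)/k_i$ converge. The last term of $g_i$ converges by Lemma \ref{bergman}(1). Since $m_\xi(\phi)=d\phi(\Xi_i)+\lim\log|\jmath_i|^2$, equation \eqref{limeq} is the local form of \eqref{sol}. Proposition \ref{C0} gives the locally uniform convergence. So Theorem \ref{local} applies. \qed

%=====================================================
\section{Asymptotic expansion on manifolds}\label{asymp}
\begin{proof}[Proof of Theorem \ref{expansion}]
The linearization of $(\log(\MA^0(\phi_i)/\mu(\bphi)))_i$ at $\bphi_\infty$ is
\[
(\cP\bv)_i=\tr_{\omega_{i,\infty}}dd^cv_i+\sum_jv_j-\int_X\sum_jv_j\,\mu(\bphi_\infty).
\]
By \cite[Proposition 2.4]{Tak19}, $\cP$ is elliptic and self-adjoint for $\mu(\bphi_\infty)$, and its kernel consists of the tuples of potentials of one holomorphic vector field. So the real kernel is the tangent space at $\bphi_\infty$ of the orbit under $G$ and constants. By Theorem \ref{main}, $\bv_k:=\bphi_k-\bphi_\infty\to0$ in $C^\infty(X)$. By the inverse function theorem, we can arrange $\bv_k\perp\Ker\cP$ using automorphisms tending to the identity and constants tending to zero.

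By \eqref{shift} and the Bergman kernel expansion, $\Phi_k$ has a complete expansion in $k^{-1}$ in $C^\infty_{\rm loc}(\ft)$. The Hessian of $\Phi$ is positive definite, so $\xi_k\sim\sum_{l\ge1}k^{-l}\xi^{(l)}$ (as in \cite{Ioo21} for $N=1$).

Equation \eqref{bal} says that $\sum_aw_a|s_a|^2e^{-k\phi_i}=1$ for a $\Hilb(\phi_i,\mu(\bphi))$-orthonormal basis. Since $\bphi_k$ converges smoothly, we may apply the uniform expansion \cite[Theorem 4.1.1]{MM07} to $\bphi_k$ itself. With \eqref{shift}, this gives for every $M$, in every $C^m$,
\begin{equation}\label{formal}
\log\frac{\MA^{\xi_k}(\phi_{i,k})}{\mu(\bphi_k)}+\sum_{l=1}^Mk^{-l}\cF_{i,l}(\bphi_k,\xi_k)=O(k^{-M-1}).
\end{equation}
Here $\cF_{i,l}$ depends smoothly on the vector field, on a finite jet of $\bphi$ and on $\cL(\bphi)$. Up to a constant, $\cF_{i,1}(\bphi_\infty,0)$ is half the scalar curvature $S_i=\tr_{\omega_{i,\infty}}\Ric(\omega_{i,\infty})$.

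By \eqref{formal}, $\cP\bv_k$ is a sum of terms which are linear in $\xi_k$ alone, or at least quadratic in $(\bv_k,\xi_k)$, or carry a factor $k^{-1}$. The Schauder estimates give $\|\bv_k\|\le Ck^{-1}+C\|\bv_k\|^2$ in each $C^{m+1/2}$, $m\ge2$. Hence $\bv_k=O(k^{-1})$. If $\bv_k$ has an expansion with error $O(k^{-l})$ in all norms, then $\cP\bv_k$ has one with error $O(k^{-l-1})$, and therefore so does $\bv_k$. Induction gives the complete expansion.

The Hamiltonians of $\xi^{(1)}$ lie in $\Ker\cP$. So the terms of order $k^{-1}$ give
\[
\cP\bet_1=-\tfrac12\bS^\perp ,
\]
where $\bS^\perp$ is the component of $(S_i)$ orthogonal to $\Ker\cP$. If $N=1$, the scalar curvature is constant and $\bet_1=0$.

Finally, let $X$ be a smooth cubic surface, with K\"ahler-Einstein metric $\omega$. Then $(\omega/2,\omega/2)$ is CKE, and $\Ker\cP$ consists of constants. By the implicit function theorem, every nearby decomposition has a CKE metric $(\omega_1,\omega_2)$. Choose it rational, with $\alpha_1$ and $\alpha_2$ not proportional.

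Suppose that $dd^c\bet_1=0$. Then $S_1=2+\tr_{\omega_1}\omega_2$ is constant. So $\omega':=\omega_2-\frac12(\tr_{\omega_1}\omega_2)\omega_1$ is a nonzero closed anti-self-dual form. As $\omega_2^2/\omega_1^2$ is constant, $\omega'$ has constant length. It is therefore a symplectic form on $X$ with the reversed orientation. That oriented manifold has $b^+=6$ and a metric of positive scalar curvature, so its Seiberg-Witten invariants vanish. This contradicts Taubes' theorem \cite{Tau94}. Hence $dd^c\bet_1\ne0$, and the rate $k^{-1}$ is attained.
\end{proof}

%=====================================================
\end{document}
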